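\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\partial}
\newcommand{\ein}{\varepsilon_{\rm in}}

\begin{document}

\title[A short proof of blow-up suppression by the Couette flow]
{A short proof of blow-up suppression by the 3D Couette flow for the
Patlak-Keller-Segel system in a linearized fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang and Wang proved that a strong Couette flow $(Ay,0,0)$ prevents
blow-up, for small cell mass, in the Patlak-Keller-Segel system coupled with
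the linearized Navier-Stokes equations in a three-dimensional channel with
non-slip walls. We give a short proof of their theorem. It uses one $L^2$
inequality for the whole density and one elementary mixing estimate, which is
applied to both the density and the fluid. Enhanced dissipation estimates,
equations for the zero modes of the density and Moser iteration are not needed.
Beyond textbook material, the only input is a known inequality for the Airy
function. The proof allows any mass below $\frac{64\pi}{9}$, and its smallness
condition on the initial velocity does not depend on $A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T\times\I\times\T$, where $\T=\mathbb{R}/2\pi\mathbb{Z}$ and
$\I=[-1,1]$. We study the Patlak-Keller-Segel (PKS) system in $\Omega$, coupled
with the Navier-Stokes (NS) equations linearized at the Couette flow $(Ay,0,0)$:
\begin{equation}\label{sys}
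\left\{
\begin{aligned}
&\p_tn+Ay\p_xn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c),\\
&-\Delta c+c=n,\\
&\p_tu+Ay\p_xu+Au_2e_1-\Delta u+\nabla P=ne_1,\qquad \nabla\cdot u=0,\\
&(n,c,u)|_{y=\pm1}=0,\qquad (n,u)|_{t=0}=(n_{\rm in},u_{\rm in}).
\end{aligned}
\right.
\end{equation}
The unknowns are the cell density $n$, the chemoattractant $c$, the velocity
perturbation $u$ and the pressure $P$. In a fluid at rest, three-dimensional
PKS solutions of arbitrarily small mass can blow up \cite{Nagai}. The following
works on suppressing blow-up by a flow are the closest to this paper.

{\bf I. Prescribed flows.} Kiselev-Xu \cite{KX} prevented blow-up with
relaxation enhancing flows. Bedrossian-He \cite{BH} used shear flows. A shear
does not act on the streamwise average of $n$, so in three dimensions a
restriction on the mass remains.

{\bf II. The PKS-NS system without walls.} Zeng-Zhang-Zi \cite{ZZZ} treated the
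Couette flow in $\T\times\mathbb{R}$. In three dimensions, Cui-Wang-Wang
\cite{CWW2} considered $\T\times\mathbb{R}\times\T$, and Cui-Wang-Wang-Wei
\cite{CWWW} reached the sharp mass $16\pi^2$ in a periodic setting.

{\bf III. The channel with non-slip walls.} Global existence for \eqref{sys} is
due to Cui-Wang-Wang \cite{CWW}. They propagate weighted norms of the non-zero
modes of $n$, $u_2$ and $\p_zu_1-\p_xu_3$ by means of the space-time estimates
of Chen-Wei-Zhang \cite{CWZ}. They then estimate two coupled equations for the
zero mode of $n$, and close an $L^\infty$ bootstrap by Moser-Alikakos iteration.
Cui-Wang-Wang-Wei-Yang \cite{CWWWY} extended this scheme to the nonlinear NS
equations when $\|u_{\rm in}\|_{H^2}\le CA^{-\sigma}$ with $\sigma>\frac23$.

Our purpose is to prove the theorem of \cite{CWW} with much less machinery.
Throughout, $n_{\rm in}$ and $u_{\rm in}$ belong to $H^2(\Omega)$ and are
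compatible with \eqref{sys}: they vanish at $y=\pm1$, and
$\nabla\cdot u_{\rm in}=0$. With a subscript $0$ for the average in $x$, put
\[
M=\|n_{\rm in}\|_{L^1},\qquad
R=1+\|n_{\rm in}\|_{L^2}+\|u_{\rm in}\|_{H^2},\qquad
\ein=\|u_{2,0}(0)\|_{L^2}+\|u_{3,0}(0)\|_{L^2}.
\]
As in \cite{CWW}, let $C_*$ be the best constant in
\begin{equation}\label{Cstar}
\|f\|_{L^3(\I\times\T)}^3\le
C_*^3\|f\|_{L^1(\I\times\T)}\|\nabla f\|_{L^2(\I\times\T)}^2,
\qquad f|_{y=\pm1}=0,\quad \int_\T f\,dz=0 .
\end{equation}

\begin{theorem}\label{thm1}
Let $0<\gamma<1$ and $C_*^3M\le2\pi\gamma$. There are constants
$D_0,\varepsilon_0>0$, depending only on $\gamma$ and an upper bound for $R$,
such that the solution of \eqref{sys} is global in time whenever $A\ge D_0$ and
$\ein\le\varepsilon_0$.
\end{theorem}

The mass condition can be made explicit.

\begin{theorem}\label{thm2}
We have $C_*^3\le\frac9{32}$. Hence Theorem \ref{thm1} applies whenever
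$M\le\frac{64\pi}{9}\gamma$ with $0<\gamma<1$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{CWW} assumes $C_*^3M<1$ and $A\ein\le C_0$. It follows from
Theorem \ref{thm1}, for any value of $C_0$, on taking $\gamma=\frac1{2\pi}$ and
$A\ge\max\{D_0,C_0/\varepsilon_0\}$. (It is stated there for \eqref{sys}
rewritten in rescaled time, in terms of $\Delta u_2$ and $\p_zu_1-\p_xu_3$.)
In the same way, Theorem \ref{thm2} contains Theorem 1.2 of \cite{CWW}, where
$M<\frac49$. The ranges $C_*^3M<2\pi$ and $M<\frac{8\pi}9$ which appear in
\cite{CWWWY} are also covered for the system \eqref{sys}.
\end{remark}

\begin{remark}
No estimate from \cite{CWW} or \cite{CWZ} is assumed. The one specialized fact
that we quote is Lemma \ref{airy}, an inequality for a primitive of the Airy
function, which also underlies the non-slip estimates of \cite{CWZ}. We do not
recover the decay rates of the non-zero modes which \cite{CWW} obtains in the
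course of its proof.
\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item We write $f_{\neq}=f-f_0$. The average of $f_0$ in $z$ is $f_{(0,0)}$, and
$f_{(0,\neq)}=f_0-f_{(0,0)}$. The Fourier coefficients of $f$ in $(x,z)$ are
$f^{k_1,k_3}$.
\item Norms are taken over $\Omega$ unless stated otherwise, and
$\|\cdot\|=\|\cdot\|_{L^2}$. The space $L^qL^p$ is $L^q(0,T;L^p)$.
\item For $f$ vanishing at $y=\pm1$, we use Poincar\'e's inequality in the form
$2\|f\|^2\le\|\nabla f\|^2$.
\item We assume $A\ge1$ and fix $a=\frac{1-\gamma}4\in(0,\frac14)$. Constants $C$
depend at most on $\gamma$.
\end{itemize}

Section \ref{sec2} reduces Theorem \ref{thm1} to three propositions, which are
proved in Sections \ref{sec3}--\ref{sec5}. Theorem \ref{thm2} is proved in
Section \ref{sec6}. The appendix records the Airy inequality and the local
theory.

\section{Key ideas and proof of Theorem \ref{thm1}}\label{sec2}

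Let $[0,T_*)$ be the maximal interval of existence. By Lemma \ref{local}, it is
enough to bound $\|n\|$ on this interval. For $T<T_*$ set
\[
\rho(t)=e^{a(t-T)},\qquad E(T)=\int_0^Te^{2a(t-T)}\|n_{\neq}(t)\|^6\,dt .
\]
The function $E$ is the only quantity in the bootstrap.

We split the density into the same three modes as \cite{CWW}, but only
\emph{after} taking the $L^2$ energy identity. By then the velocity has dropped
out, so there are no interactions between the modes of $n$ and $u$ to estimate.

\begin{proposition}\label{density}
If $C_*^3M\le2\pi\gamma$, then for every $T<T_*$,
\[
\|n(T)\|^2+\|\rho\nabla n\|_{L^2L^2}^2\le C\big(R^2+E(T)\big).
\]
\end{proposition}

It remains to make $n_{\neq}$ small in a time-integrated sense. In a time of
order $A^{-1}$ the shear carries low frequencies to high frequencies, where the
bound on the gradient leaves little room. All the other terms of the equation,
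including the diffusion, can be treated as an error of size $o(A)$ in a very
weak norm. The frequency shift is Kelvin's \cite{Kelvin}, and the comparison
with pure transport over short times is in the spirit of \cite{CKRZ,KX}.

\begin{proposition}\label{mixing}
Let $0<T\le\infty$ and $\theta\ge A^{-1}$. Suppose that $f\in L^2H^1_0$ and
$F\in L^2L^2$ satisfy $(\p_t-a+Ay\p_x)f=\nabla\cdot F$, and that
\[
\|f\|_{L^\infty L^2}+\|\nabla f\|_{L^2L^2}\le B,\qquad
\|F\|_{L^2L^1}\le\theta AB .
\]
Then $\|f_{\neq}\|_{L^2L^2}\le C\theta^{\frac1{12}}B$.
\end{proposition}

Consequently $u$ need not be bounded uniformly in $A$. It only has to be small
compared with the Couette flow, and the following rough bound suffices.

\begin{proposition}\label{velocity}
There is an absolute constant $D_1$ such that, for $A\ge D_1$ and $T<T_*$,
\[
\|\rho u\|_{L^2L^2}\le
CA^{\frac{11}{12}}\big(R+\|\rho\nabla n\|_{L^2L^2}\big)+A\ein .
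\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $E$ is continuous and $E(0)=0$. Suppose that there is a first time
$T<T_*$ at which $E(T)=1$. Proposition \ref{density}, used at every time up to
$T$, gives
\[
\|n\|_{L^\infty L^2}+\|\rho\nabla n\|_{L^2L^2}\le B:=CR .
\]
The function $f=\rho n$ solves $(\p_t-a+Ay\p_x)f=\nabla\cdot F$ with
$F=\rho(\nabla n-n\nabla c-nu)$. Since $\|\nabla c\|\le\|n\|\le\|\nabla n\|$,
the Cauchy-Schwarz inequality and Proposition \ref{velocity} yield
\[
\|F\|_{L^2L^1}\le CB+B^2+B\|\rho u\|_{L^2L^2}\le\theta AB,\qquad
\theta:=C\big(RA^{-\frac1{12}}+\ein\big)\ge A^{-1}.
\]
By Proposition \ref{mixing},
\[
1=E(T)\le B^4\|\rho n_{\neq}\|_{L^2L^2}^2
\le CR^6\big(RA^{-\frac1{12}}+\ein\big)^{\frac16}.
\]
This is false if $A\ge D_0:=\Lambda R^{444}$ and
$\ein\le\varepsilon_0:=\Lambda^{-1}R^{-36}$, with $\Lambda=\Lambda(\gamma)\ge D_1$
large enough. Thus $E<1$ on $[0,T_*)$. Proposition \ref{density} now gives
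$\|n\|\le CR$ on $[0,T_*)$, and $T_*=\infty$ by Lemma \ref{local}.
\end{proof}

\section{The $L^2$ estimate of the density and proof of Proposition \ref{density}}
\label{sec3}

\begin{proof}[Proof of Proposition \ref{density}]
We first check that $\|n(t)\|_{L^1}\le M$. For $\beta(s)=\sqrt{s^2+\delta^2}-\delta$
we have $\beta'(0)=0$, $\beta''>0$ and $s^2\beta''(s)\le\delta$. Hence
\[
\frac d{dt}\int_\Omega\beta(n)
=\int_\Omega\beta''(n)\big(n\nabla c\cdot\nabla n-|\nabla n|^2\big)
\le\frac\delta4\|\nabla c\|^2,
\]
and we integrate in time and let $\delta\to0$. As $M\le2\pi C_*^{-3}$, powers of
$\|n\|_{L^1}$ may be absorbed into $C$.

Testing the first equation of \eqref{sys} with $2n$ gives
\begin{equation}\label{energy}
\frac d{dt}\|n\|^2+2\|\nabla n\|^2=-\int_\Omega n^2\Delta c
\le\|n\|_{L^3}^3+\|c\|\,\|n\|_{L^4}^2 .
\end{equation}
The Dirichlet resolvent $(1-\Delta)^{-1}$ maps $L^2$ into $H^2\subset L^\infty$,
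so $\|c\|\le C\|n\|_{L^1}$ by duality. Also
$\|n\|_{L^4}^2\le\|n\|_{L^1}^{1/5}\|n\|_{L^6}^{9/5}$. The last term of
\eqref{energy} is therefore at most $C\|\nabla n\|^{9/5}$.

For the cubic term, write $n=n_{(0,\neq)}+n_{(0,0)}+n_{\neq}$ and note that
\[
\|n_{(0,\neq)}\|_{L^1(\I\times\T)}\le2\|n_0\|_{L^1(\I\times\T)}\le\frac M\pi .
\]
By \eqref{Cstar} and the Gagliardo-Nirenberg inequalities in dimensions one and
three,
\begin{align*}
\|n_{(0,\neq)}\|_{L^3}^3&\le\frac{C_*^3M}{\pi}\|\nabla n\|^2\le2\gamma\|\nabla n\|^2,\\
\|n_{(0,0)}\|_{L^3}^3&\le CM^{\frac53}\|\nabla n\|^{\frac43},\qquad\quad
\|n_{\neq}\|_{L^3}^3\le C\|n_{\neq}\|^{\frac32}\|\nabla n\|^{\frac32}.
\end{align*}
Since $\frac{1+\gamma}{2\gamma}>1$, we have
$(r+s)^3\le\frac{1+\gamma}{2\gamma}r^3+Cs^3$ for $r,s\ge0$. Recalling that
$1-\gamma=4a$, we deduce from \eqref{energy} that
\[
\frac d{dt}\|n\|^2+4a\|\nabla n\|^2\le
C\Big(\|\nabla n\|^{\frac95}+\|\nabla n\|^{\frac43}
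+\|n_{\neq}\|^{\frac32}\|\nabla n\|^{\frac32}\Big).
\]
By Young's inequality the right side is at most
$2a\|\nabla n\|^2+C(1+\|n_{\neq}\|^6)$. Poincar\'e's inequality then gives
\[
\frac d{dt}\|n\|^2+2a\|n\|^2+a\|\nabla n\|^2\le C\big(1+\|n_{\neq}\|^6\big).
\]
Multiplying by $\rho^2$ and integrating over $(0,T)$ proves the proposition.
\end{proof}

\section{The mixing estimate and proof of Proposition \ref{mixing}}\label{sec4}

\begin{proof}[Proof of Proposition \ref{mixing}]
By Poincar\'e's inequality we may assume $\theta\le1$. Let $\chi=1-y^2$, and
extend $g=\chi f_{\neq}$ by zero to $\T\times\mathbb{R}\times\T$. Let
$\hat g(t,K)$ be its Fourier transform in $X=(x,y,z)$, where
$K=(k_1,\xi,k_3)$. Only frequencies with $|k_1|\ge1$ occur. Testing the equation
with $\chi e^{-iK\cdot X}$, which vanishes on the walls, we find
\[
(\p_t-Ak_1\p_\xi)\hat g
=a\hat g-\int_\Omega F\cdot\nabla\big(\chi e^{-iK\cdot X}\big)\,dX .
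\]
The right side is bounded by $C|K|m(t)$, where $m=\|f\|_{L^1}+\|F\|_{L^1}$
satisfies $\|m\|_{L^2(0,T)}\le C\theta AB$.

Put $N=\theta^{-1/6}$ and $\tau=2N/A$. For $|K|\le N$ and $0<t<T-\tau$,
integration along the characteristic, on which the frequency stays below $3N^2$,
gives
\begin{equation}\label{shift}
|\hat g(t,K)|\le|\hat g(t+\tau,k_1,\xi-2Nk_1,k_3)|
+CN^2\int_t^{t+\tau}m(s)\,ds .
\end{equation}
We estimate the $L^2$ norm of $\hat g$ in $(t,K)$ on three regions.
\begin{itemize}
\item On $\{|K|\ge N\}$ it is at most $CN^{-1}\|\nabla g\|_{L^2L^2}\le CN^{-1}B$.
\item On $\{|K|\le N,\ t<T-\tau\}$ we use \eqref{shift}. Since
$|\xi-2Nk_1|\ge N$, the first term again contributes at most $CN^{-1}B$. The set
$\{|K|\le N\}$ has measure at most $CN^3$, so the second term contributes at most
$CN^{7/2}\tau\|m\|_{L^2(0,T)}\le CN^{9/2}\theta B$.
\item On $\{t\ge T-\tau\}$, which is empty if $T=\infty$, it is at most
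$C\tau^{1/2}B\le C(N\theta)^{1/2}B$.
\end{itemize}
By the choice of $N$, these bounds give $\|g\|_{L^2L^2}\le C\theta^{1/6}B$.
Finally, Hardy's inequality $\|f_{\neq}/\chi\|\le2\|\p_yf_{\neq}\|$ removes the
cutoff:
\[
\|f_{\neq}\|_{L^2L^2}^2\le\|g\|_{L^2L^2}\|f_{\neq}/\chi\|_{L^2L^2}
\le C\theta^{\frac16}B^2. \qedhere
\]
\end{proof}

\section{The estimate of the velocity and proof of Proposition \ref{velocity}}
\label{sec5}

The energy of $u$ is controlled once $u_2$ is. The function $\Delta u_2$ solves
an advection-diffusion equation, but it does not vanish on the walls. We show
that $u_{2,\neq}$ is dominated by the solution of the same equation with
Dirichlet conditions, to which Proposition \ref{mixing} applies. The splitting
into a Dirichlet solution and two Airy correctors, and the test functions
$h_\pm$ below, are taken from Chen-Li-Wei-Zhang \cite{CLWZ}. Since we only
estimate $u_2$ itself, a bound on the primitives of the correctors is enough.

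\subsection{The boundary correctors}
In this subsection, norms and integrals are over $\I$.

\begin{lemma}\label{corrector}
There are absolute constants $D_1$ and $C$ with the following property. For
$A\ge D_1$ and $k_1,\eta\ge1$, there are operators $S(\mu)$ on $L^2(\I)$,
holomorphic in the half-plane ${\rm Re}\,\mu>\eta^2/2$ and of norm at most $C$,
such that $\varphi=S(\mu)\psi$ whenever $\varphi\in H^2(\I)$ and $\psi\in L^2(\I)$
satisfy
\begin{equation}\label{OS}
\big(\mu+iAk_1y-\p_y^2\big)\big(\varphi''-\eta^2\varphi-\psi\big)=0,\qquad
\varphi(\pm1)=\varphi'(\pm1)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=(Ak_1)^{1/3}$. With $\mathcal A$ and $b$ as in Lemma \ref{airy}, define
\[
U_-(y;\mu)=\frac{\mathcal A(Ly-i\mu L^{-2})}{\mathcal A(-L-i\mu L^{-2})},\qquad
U_+(y;\mu)=\overline{U_-(-y;\bar\mu)} .
\]
Both are holomorphic in $\mu$. Since $\mathcal A'''(\zeta)=i\zeta\mathcal A'(\zeta)$,
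the derivatives $U_\pm'$ solve
\begin{equation}\label{hom}
W''=(\mu+iAk_1y)W .
\end{equation}
The point $\zeta=Ly-i\mu L^{-2}$ has ${\rm Im}\,\zeta\le-\eta^2/(2L^2)$. Thus
Lemma \ref{airy} gives $\p_y\log|U_-|\le-\kappa$, where $\kappa=b(L+\eta/2)$,
and therefore
\begin{equation}\label{layer}
U_\pm(\pm1)=1,\qquad |U_\pm(y)|\le e^{-\kappa(1\mp y)} .
\end{equation}

Let $h_\pm(y)=\sinh(\eta(1\pm y))/\sinh2\eta$. These functions are monotone and
convex, with $h_\pm(\pm1)=1$ and $h_\pm(\mp1)=0$. By convexity,
$h_+\le\frac{1+y}2$ and $h_-\ge1-2\eta(1+y)$. In particular $h_-\ge\frac12$ for
$1+y\le\frac1{4\eta}$. We integrate by parts, use \eqref{layer}, and integrate by
parts back:
\begin{align*}
\Big|\int U_-'h_-\Big|&\ge1+\int e^{-\kappa(1+y)}h_-'
=\kappa\int e^{-\kappa(1+y)}h_-\ge\frac{1-e^{-b/8}}2=:d,\\
\Big|\int U_-'h_+\Big|&\le e^{-2\kappa}+\int e^{-\kappa(1+y)}h_+'
=2e^{-2\kappa}+\kappa\int e^{-\kappa(1+y)}h_+\le\frac1\kappa .
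\end{align*}
By reflection, the same bounds hold with $+$ and $-$ exchanged. Choose
$D_1=(2/(bd))^3$, so that $1/\kappa\le d/2$. Then the $2\times2$ matrix
$\big(\int U_j'h_i\big)_{i,j\in\{-,+\}}$ is diagonally dominant, and its inverse
is bounded by an absolute constant. In particular, $U_-'$ and $U_+'$ form a basis
of solutions of \eqref{hom}.

It follows that for each $\psi\in L^2(\I)$ there is exactly one
$V\in{\rm span}\{U_-,U_+\}$ with
\begin{equation}\label{moments}
\int(\psi+V')h_-=\int(\psi+V')h_+=0,
\end{equation}
and that $\|V\|\le C\|\psi\|$. Define $S(\mu)\psi$ to be the solution $\phi$ of
\[
\phi''-\eta^2\phi=\psi+V',\qquad\phi(\pm1)=0 .
\]
This operator is holomorphic in $\mu$. Testing with $\bar\phi$ gives
$\|\phi'\|^2+\eta^2\|\phi\|^2\le\|\psi\|\|\phi\|+\|V\|\|\phi'\|$, whence
$\|\phi\|\le C\|\psi\|$.

Now assume \eqref{OS}. Then $\varphi''-\eta^2\varphi-\psi$ solves \eqref{hom},
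so it equals $V'$ for some $V\in{\rm span}\{U_-,U_+\}$. As $h_\pm''=\eta^2h_\pm$,
the boundary conditions give $\int(\varphi''-\eta^2\varphi)h_\pm=0$. This is
\eqref{moments}, and so $\varphi=S(\mu)\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{velocity}}
\begin{proof}
In this proof, time norms are over $(0,\infty)$. Let $q=\rho n$ for $t\le T$ and
$q=0$ for $t>T$. Put
\[
Q=R+\|\nabla q\|_{L^2L^2},\qquad \mathcal L=\p_t-a+Ay\p_x-\Delta .
\]
On $[0,T]$, $\rho u$ coincides with the solution $v$ of the linear problem
\begin{equation}\label{v}
\mathcal Lv+Av_2e_1+\nabla p=qe_1,\quad\nabla\cdot v=0,\quad
v|_{y=\pm1}=0,\quad v(0)=e^{-aT}u_{\rm in}.
\end{equation}
This is a lower order perturbation of the Stokes system. Hence $v$ exists for all
$t>0$, and $e^{-\lambda_0t}v\in L^2H^2\cap H^1L^2$ for some
$\lambda_0=\lambda_0(A)>0$.

\medskip\noindent\textbf{\underline{Step I. Reduction to $v_{2,\neq}$.}}
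The energy identity and Poincar\'e's inequality give
$\frac d{dt}\|v\|^2+\|v\|^2\le\|q-Av_2\|^2$. The pair
$v_\perp=(v_{2,0},v_{3,0})$ is divergence-free in $(y,z)$ and solves
$(\p_t-a-\Delta)v_\perp+\nabla_{y,z}p_0=0$, so
$\frac d{dt}\|v_\perp\|^2+\|v_\perp\|^2\le0$. Integrating both inequalities in
time, we obtain
\begin{equation}\label{step1}
\|v\|_{L^2L^2}\le Q+A\ein+A\|v_{2,\neq}\|_{L^2L^2}.
\end{equation}

\medskip\noindent\textbf{\underline{Step II. The Dirichlet problem.}}
The divergence of \eqref{v} reads $\Delta p=\p_xq-2A\p_xv_2$. Applying $\Delta$
to the second component of \eqref{v}, we get $\mathcal L\Delta v_2=-\p_y\p_xq$.
Let $w$ be the weak solution of
\[
\mathcal Lw=-\p_y\p_xq,\qquad w|_{y=\pm1}=0,\qquad w(0)=\Delta v_2(0)\in L^2 .
\]
Then $\frac d{dt}\|w\|^2+\|\nabla w\|^2\le2\|\p_xq\|^2$, so that
$\|w\|_{L^\infty L^2}+\|\nabla w\|_{L^2L^2}\le CQ$. Proposition \ref{mixing},
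with $F=\nabla w-(\p_xq)e_2$ and $\theta=C/A$, yields
\begin{equation}\label{step2}
\|w_{\neq}\|_{L^2L^2}\le CA^{-\frac1{12}}Q .
\end{equation}

\medskip\noindent\textbf{\underline{Step III. Comparison of $v_2$ with $w$.}}
Fix $k_1\ge1$ and $k_3\in\mathbb Z$, and let $\eta=(k_1^2+k_3^2)^{1/2}$. Let
$\varphi(\lambda)$ and $\psi(\lambda)$ be the Laplace transforms in time of
$v_2^{k_1,k_3}$ and $w^{k_1,k_3}$. They are defined for
${\rm Re}\,\lambda>\lambda_0$ and ${\rm Re}\,\lambda>0$ respectively. The functions
$\Delta v_2$ and $w$ satisfy the same equation with the same initial value, and
$v_2=\p_yv_2=0$ on the walls because $v=0$ there and $\nabla\cdot v=0$. Hence
\eqref{OS} holds with $\mu=\lambda+\eta^2-a$, and Lemma \ref{corrector} gives
\[
\varphi(\lambda)=S(\lambda+\eta^2-a)\psi(\lambda),\qquad{\rm Re}\,\lambda>\lambda_0 .
\]
Since $a<\frac14$, the factor $S(\lambda+\eta^2-a)$ is holomorphic and bounded by
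$C$ in the whole half-plane ${\rm Re}\,\lambda>0$. By the Paley-Wiener theorem,
the right side is the Laplace transform of a function whose norm in
$L^2(0,\infty;L^2(\I))$ is at most $C$ times that of $w^{k_1,k_3}$. By uniqueness
of the Laplace transform, this function is $v_2^{k_1,k_3}$. The modes with
$k_1\le-1$ follow by complex conjugation. Summing the squares over all modes,
\begin{equation}\label{step3}
\|v_{2,\neq}\|_{L^2L^2}\le C\|w_{\neq}\|_{L^2L^2}.
\end{equation}
The proposition follows from \eqref{step1}, \eqref{step2} and \eqref{step3}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Gagliardo's classical argument, as in \cite[Lemma A.3]{CWW}, but integrate
from both sides. By density, let $f$ in \eqref{Cstar} be smooth, and put
$g=|f|^{3/2}$. Then $g$ vanishes at both ends of each segment $\I\times\{z\}$. It
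also vanishes somewhere on each circle $\{y\}\times\T$, since $f$ is real with
mean zero there. Thus
\[
g(y,z)\le\frac12\int_\I|\p_yg(y',z)|\,dy',\qquad
g(y,z)\le\frac12\int_\T|\p_zg(y,z')|\,dz' .
\]
Multiply these bounds and integrate. With all norms over $\I\times\T$,
\[
\|f\|_{L^3}^3\le\frac14\|\p_yg\|_{L^1}\|\p_zg\|_{L^1}
\le\frac9{16}\|f\|_{L^1}\|\p_yf\|\|\p_zf\|
\le\frac9{32}\|f\|_{L^1}\|\nabla f\|^2 .
\]
So $C_*^3\le\frac9{32}$, and $M\le\frac{64\pi}9\gamma$ implies
$C_*^3M\le2\pi\gamma$.
\end{proof}

\appendix
\section{}

The following inequality is quoted from Chen-Li-Wei-Zhang \cite[Section 8]{CLWZ},
where $\mathcal A$ is called $A_0$. It is restated as Lemma 9.8 in the arXiv
version of \cite{CWZpipe}. The study of this function in connection with the
Couette flow goes back to Wasow \cite{Wasow} and Romanov \cite{Romanov}.

\begin{lemma}[\cite{CLWZ}]\label{airy}
Let ${\rm Ai}$ be the Airy function, and let
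$\mathcal A(\zeta)=\int_{e^{i\pi/6}\zeta}^{+\infty}{\rm Ai}(s)\,ds$. There is an
absolute constant $b>0$ such that, for ${\rm Im}\,\zeta\le0$,
\[
\mathcal A(\zeta)\neq0\qquad\text{and}\qquad
{\rm Re}\,\frac{\mathcal A'(\zeta)}{\mathcal A(\zeta)}\le-b\big(1+|\zeta|^{\frac12}\big).
\]
\end{lemma}

The local theory is standard. We include the proof of the $L^2$ continuation
criterion, whose analogue for prescribed flows is in \cite{KX}.

\begin{lemma}\label{local}
System \eqref{sys} has a unique maximal solution
$(n,u)\in C([0,T_*);H^2)\cap C^1([0,T_*);L^2)$. If $\|n\|$ is bounded on
$[0,T_*)$, then $T_*=\infty$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projection. Write \eqref{sys} as
$Z'+\mathcal BZ=\mathcal N(Z)$ for $Z=(n,u)$, where $\mathcal B$ is the direct sum
of $-\Delta$ with Dirichlet conditions and the Stokes operator, and
\[
\mathcal N(Z)=\Big(-(Aye_1+u+\nabla c)\cdot\nabla n+n(n-c),\ \
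\mathbb P\big(ne_1-Ay\p_xu-Au_2e_1\big)\Big).
\]
The space $Y=D(\mathcal B^{7/8})$ embeds in $H^{7/4}\subset L^\infty\cap W^{1,3}$,
so $\mathcal N:Y\to L^2$ is Lipschitz on bounded sets. Since
$Z(0)\in D(\mathcal B)$, the theory of semilinear parabolic equations
(\cite[Section 3.3]{Henry}, \cite[Section 7.1]{Lunardi}) gives a unique maximal
solution in the stated class, and $\|Z\|_Y$ is unbounded if $T_*<\infty$.

Suppose that $T_*<\infty$ and that $\|n\|$ is bounded. Then $u$ solves a linear
Stokes-type system with a force bounded in $L^2$, so $u$ is bounded in $H^1$.
Therefore $Aye_1+u+\nabla c$ is bounded in $L^6$, and $n-c$ is bounded in $L^2$.
By H\"older's inequality, $\|\mathcal N(Z)\|\le C'\|Z\|_Y$ on $[0,T_*)$, where $C'$
depends on the solution. Duhamel's formula gives
\[
\|Z(t)\|_Y\le\|Z(0)\|_Y+CC'\int_0^t(t-s)^{-\frac78}\|Z(s)\|_Y\,ds .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} then bounds $\|Z\|_Y$
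on $[0,T_*)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. Bedrossian and S. He, Suppression of blow-up in
Patlak-Keller-Segel via shear flows, \emph{SIAM J. Math. Anal.} 49 (2017),
4722--4766; erratum, 50 (2018).

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, Transition threshold for the
2-D Couette flow in a finite channel, \emph{Arch. Ration. Mech. Anal.} 238 (2020),
125--183; arXiv:1808.08736.

\bibitem{CWZpipe} Q. Chen, D. Wei and Z. Zhang, Linear stability of pipe
Poiseuille flow at high Reynolds number regime, \emph{Comm. Pure Appl. Math.} 76
(2023); arXiv:1910.14245.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, Transition threshold for the 3D
Couette flow in a finite channel, \emph{Mem. Amer. Math. Soc.} 296 (2024),
no.~1478.

\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v{s}, Diffusion
and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.

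\bibitem{CWW} S. Cui, L. Wang and W. Wang, Suppression of blow-up in
Patlak-Keller-Segel system coupled with linearized Navier-Stokes equations via the
3D Couette flow, arXiv:2405.10337.

\bibitem{CWW2} S. Cui, L. Wang and W. Wang, Suppression of blow-up for the 3D
Patlak-Keller-Segel-Navier-Stokes system via the Couette flow, arXiv:2412.19197.

\bibitem{CWWW} S. Cui, L. Wang, W. Wang and J. Wei, On the sharp critical mass
threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow,
arXiv:2506.10578.

\bibitem{CWWWY} S. Cui, L. Wang, W. Wang, J. Wei and G. Yang, Global bounded
solutions of the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow and
logistic source, arXiv:2509.18718.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kelvin} Lord Kelvin (W. Thomson), Stability of fluid motion: rectilineal
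motion of viscous fluid between two parallel planes, \emph{Phil. Mag.} 24 (1887),
188--196.

\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing,
\emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem{Lunardi} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Nagai} T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis
system, \emph{Adv. Math. Sci. Appl.} 5 (1995), 581--601.

\bibitem{Romanov} V. A. Romanov, Stability of plane-parallel Couette flow,
\emph{Funct. Anal. Appl.} 7 (1973), 137--146.

\bibitem{Wasow} W. Wasow, On small disturbances of plane Couette flow,
\emph{J. Res. Nat. Bur. Standards} 51 (1953), 195--202.

\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, Suppression of blow-up in
Patlak-Keller-Segel-Navier-Stokes system via the Couette flow,
\emph{J. Funct. Anal.} 280 (2021), 108967.

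\end{thebibliography}

\end{document}
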